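\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\V{{\mathcal V}}

\begin{document}
\title{The geography of simply connected hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Chern numbers of simply connected complex projective surfaces without rational or elliptic curves, for $\chi$ large and $K^2\leq 8\chi-C\chi^{2/3}$, where $C$ is an absolute constant. Every pair with $K^2\geq 3\chi-10$ occurs. Below this line, the pairs which occur form exactly four arithmetic progressions. By a recent theorem of Guo, Hou and Xie, the answer is the same for Kobayashi hyperbolic surfaces. We also show that hyperbolic surfaces with $\chi\geq 300$ satisfy the sharp Noether type inequality $3K^2\geq 8\chi-32$.
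\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask which Chern numbers a simply connected hyperbolic surface can have. We answer this for all large invariants in the range where Persson \cite{P81} solved the geography problem for simply connected surfaces of general type.

Surfaces are complex, smooth and projective unless we say otherwise. We write $\chi=\chi(\O_S)$ and $K^2=K_S^2$, so that $c_1^2=K^2$ and $c_2=12\chi-K^2$. A \emph{low genus curve} is an irreducible curve of geometric genus $0$ or $1$. A surface is \emph{hyperbolic} if every holomorphic map from $\C$ to it is constant. This is equivalent to Kobayashi hyperbolicity \cite{Br78}, and it implies that there are no low genus curves.

Persson showed that, for an explicit constant $c$, the positive integers with $2\chi-6\leq K^2\leq 8\chi-c\chi^{2/3}$ are the invariants of simply connected minimal surfaces of general type. The usual tools for reaching every pair of invariants are pencils of genus two and elliptic singularities. Both create low genus curves. It turns out that some pairs cannot be reached without such curves.

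\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $\chi\geq C$ and $K^2\leq 8\chi-C\chi^{2/3}$ be integers. There is a simply connected surface without low genus curves and with these invariants if and only if one of the following holds:
\begin{itemize}
\item[(a)] $K^2\geq 3\chi-10$;
\item[(b)] $3K^2=8\chi-32$ or $3K^2=8\chi-24$;
\item[(c)] $\chi$ is odd, and $K^2=3\chi-15$ or $K^2=3\chi-12$.
\end{itemize}
\end{theorem}

For example, when $\chi$ is large, every simply connected surface with $K^2=3\chi-11$ contains a low genus curve, while there are such surfaces with $K^2=3\chi-10$ which contain none. The lowest line in Theorem \ref{main} is a bound for all fundamental groups.

\begin{theorem}\label{noether}
A surface with $\chi\geq 300$ and without low genus curves satisfies $3K^2\geq 8\chi-32$, that is, $7c_1^2\geq 2c_2-96$. Equality is attained for every such $\chi\equiv 1 \pmod 3$.
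\end{theorem}

Guo, Hou and Xie \cite{GHX26} have recently given a proof of the Green--Griffiths--Lang conjecture for surfaces. With it we obtain the following in Section \ref{s5}.

\begin{theorem}\label{hyp}
Theorems \ref{main} and \ref{noether} remain true with ``hyperbolic'' in place of ``without low genus curves''.
\end{theorem}

The preprint \cite{GHX26} is used only for the existence statements in Theorem \ref{hyp}. Theorems \ref{main} and \ref{noether}, and all the restrictions on hyperbolic surfaces, are independent of it.

The results of Bogomolov \cite{B77} and McQuillan \cite{M98} concern the region $c_1^2>c_2$, that is, $K^2>6\chi$. For smaller slopes, earlier work treats particular families. Roulleau and Rousseau \cite{RR13} studied cyclic covers and Horikawa surfaces. Liu \cite{L18} constructed hyperbolic double planes and hyperbolic double covers of Hirzebruch surfaces; the latter include examples on the first lines of (b) and (c). Haase and Ilten \cite{HI21}, and Coskun and Riedl \cite{CR23}, bounded the genus of curves on very general surfaces in toric and related threefolds. Aravena, Negrete and Yeong \cite{ANY26} described the low genus curves on very general Horikawa surfaces. We do not know of an earlier determination of the set of invariants.

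In Section \ref{s1} we prove the restrictions, following the study of surfaces of small slope by Beauville \cite{Be79}, Horikawa \cite{H81} and Xiao \cite{X87b}. In Section \ref{s2} we control low genus curves in linear systems whose members have prescribed behaviour along finitely many fibres. The method is that of Clemens \cite{C86} and Ein \cite{E88}, with kernel bundles used as in \cite{CR23}. We apply it in Section \ref{s3} to the model for pencils of genus three found in \cite{R90,CP06}, and in Section \ref{s4} to singular double covers in the style of \cite{P81}. We choose the singularities so that the exceptional curves of their minimal resolutions have genus two. In Section \ref{s5} we show that these surfaces give all the required invariants.

\section{Surfaces below the Castelnuovo line}\label{s1}

In this section $S$ is a surface without low genus curves such that
\[
\chi\geq 300,\qquad K^2\leq 3\chi-11 .
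\]
By the classification of surfaces, $S$ is minimal of general type, and $K_S$ is ample. Noether's inequality gives $K^2\geq 594$.

We first recall some formulas. Let $\iota$ be an involution of $S$ with $\delta$ isolated fixed points. Blow them up, and let $R$ be the quotient of the blow-up by $\iota$. The surface $R$ is smooth, and the branch divisor, of class $2L$, contains $\delta$ disjoint $(-2)$-curves $E_1,\ldots,E_\delta$. By \cite[V.22]{BHPV04},
\begin{equation}\label{double}
K^2-\delta=2(K_R+L)^2,\qquad \chi=2\chi(\O_R)+\tfrac12L\cdot(K_R+L).
\end{equation}
The class $M=K_R+L-\frac12\sum E_i$ has the same pull-back as $K_S$. So it comes from an ample class on $S/\iota$, and \eqref{double} gives
\begin{equation}\label{M}
M^2=\tfrac12K^2,\qquad -K_R\cdot M=2\chi-4\chi(\O_R)-\tfrac12K^2+\tfrac12\delta .
\end{equation}

\begin{lemma}\label{pencil}
The surface $S$ has a fibration in hyperelliptic curves of genus $g\in\{3,4\}$, and $3K^2\geq 8\chi-32$.
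\end{lemma}

\begin{proof}
We have $K^2<3p_g-7$. By \cite[Th\'eor\`eme 5.5]{Be79}, the canonical map of such a surface has degree two onto a ruled surface. Let $\iota$ be the corresponding involution. Then $\chi(\O_R)\leq 1$, and \eqref{M} gives
\[
-K_R\cdot M\geq 2\chi-4-\tfrac12K^2>\tfrac16K^2=\tfrac13M^2 .
\]
Let $D$ be a general curve in a large multiple of $M$. By the theorem of Miyaoka and Mori \cite[Theorem 5]{MM86}, through each point of $D$ there is a rational curve $\Gamma$ with
\[
M\cdot\Gamma\leq 4\,\frac{M\cdot D}{-K_R\cdot D}<12 .
\]
Hence some family of such curves covers $S/\iota$. The preimage $F\subset S$ of its general member is irreducible, since $S$ has no rational curves. We have $K_S\cdot F<24$, and the Hodge index theorem gives $0\leq F^2<576/K^2<1$. So $F^2=0$, and these curves are the fibres of a fibration in hyperelliptic curves of genus $2\leq g\leq 12$.

A component $C$ of a reducible fibre has $C^2<0$ and $p_a(C)\geq 2$. Therefore
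\begin{equation}\label{three}
K_S\cdot C\geq 3 .
\end{equation}
If $g=2$, then $K_S\cdot F=2$, so all fibres are irreducible and reduced. Having geometric genus two, they are smooth. The moduli space of curves of genus two is affine, so the fibration is isotrivial and $K^2=8\chi$, a contradiction.

Let $b\geq 0$ be the genus of the base. Xiao's slope inequality \cite{X87a} states that
\[
K^2-8(g-1)(b-1)\geq \Big(4-\frac4g\Big)\big(\chi-(g-1)(b-1)\big).
\]
It follows that $K^2\geq (4-4/g)\chi-4(g^2-1)/g$. For $5\leq g\leq 12$ the right side is larger than $16\chi/5-48>3\chi-11$. For $g=4$ it is $3\chi-15$, and for $g=3$ it is $(8\chi-32)/3$.
\end{proof}

\begin{theorem}\label{below}
If $S$ is simply connected, then it satisfies \textup{(b)} or \textup{(c)} of Theorem \ref{main}.
\end{theorem}

\begin{proof}
The base of the fibration in Lemma \ref{pencil} is $\P^1$. The ruling $R\to\P^1$ has a section, which gives a divisor of degree two on the fibres of $S$. So a multiple fibre has multiplicity two. There is at most one, because two double fibres would give a connected \'etale double cover of $S$. Since $K_S\cdot F\leq 6$, adjunction and \eqref{three} leave three kinds of fibres:
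\begin{itemize}
\item[(i)] an irreducible reduced curve;
\item[(ii)] for $g=4$, two smooth curves of genus two meeting transversally at one point;
\item[(iii)] for $g=3$, a curve $2D$ with $D$ smooth of genus two.
\end{itemize}

Suppose first that (iii) does not occur. The fibres of $R\to\P^1$ are trees of smooth rational curves. So $\iota$ preserves each component of a fibre of $S$ and acts nontrivially on it, and its image has multiplicity one in the fibre of $R$. A curve $E_i$ has self-intersection $-2$ and meets no other $E_j$, so it must meet two of these images. Thus an isolated fixed point is the node of a fibre of kind (ii). Conversely, at such a node $\iota$ acts by $-1$ on both branches, so it is an isolated fixed point. It follows that $R$ has exactly $\delta$ singular fibres, each a chain with self-intersections $-1,-2,-1$. In particular $K_R^2=8-2\delta$.

The class $M$ has degree $g-1$ on a fibre of $R$, degree $0$ on each $E_i$, and degree $3/2$ on each $(-1)$-curve in a fibre. Hence $2M+(g-1)K_R$ is orthogonal to all components of fibres. It is therefore numerically a multiple of a fibre, and its square is zero. By \eqref{M}, this says that
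\begin{equation}\label{slopeeq}
gK^2=(g-1)(4\chi-4g-4+g\delta).
\end{equation}
If $g=3$, then $\delta=0$ and $3K^2=8\chi-32$. If $g=4$, then $K^2=3\chi-15+3\delta$, so $\delta\leq 1$. Moreover $K^2-\delta$ is even by \eqref{double}, so $\chi$ is odd.

Now suppose that there is a fibre $2D$. Let $S'\to S$ be the double cover defined by $\O_S(D)$ and branched along a general fibre. It is the normalized base change by a double cover of $\P^1$ with two branch points. The surface $S'$ has no low genus curves, and it has a hyperelliptic fibration of genus three over $\P^1$ with all fibres of kind (i). So \eqref{slopeeq} applies to it. Since $K_{S'}^2=2K^2+8$ and $\chi(\O_{S'})=2\chi+1$, we obtain $3K^2=8\chi-24$.
\end{proof}

\section{Low genus curves in linear systems}\label{s2}

\begin{notation}\label{setup}
Let $\V$ be a vector bundle of rank two or three on $\P^1$ which is a sum of copies of $\O$ and $\O(1)$. Let $P=\P(\V)$, let $A$ be the tautological class, with direct image $\V$, and let $\Phi$ be the class of a fibre. Then $A$ is globally generated and $A+\Phi$ is very ample. We use the same letters for pull-backs. Put
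\[
V=H^0(P,mA+nΦ).
\]
Fix a finite set $Z\subset\P^1$. Fibres over $Z$ are called \emph{marked}, and a superscript $\circ$ denotes the complement of the marked fibres.

Let $W$ be a smooth irreducible quasi-projective threefold with a morphism $\rho\colon W\to P$. Let $\sigma$ be a section of a line bundle $\mathcal N$ on $W$ without zeros on $W^\circ$, and let $s$ be a section of $\mathcal N(mA+n\Phi)$. For $\psi\in V$ put
\[
S_\psi=\{s=\sigma\psi\}\subset W .
\]
We assume that, for general $\psi$, this is a smooth projective surface with no component in a marked fibre. We also assume that we are in one of two cases.
\begin{itemize}
\item[(T)] $\dim P=3$, $m,n\geq 4$, and $W^\circ\to P^\circ$ is an isomorphism.
\item[(D)] $\dim P=2$, $m,n\geq 6$, and $W$ is the total space of a line bundle on a surface $Y'$ through which $\rho$ factors. The map $Y'^\circ\to P^\circ$ is finite, and $Y'^\circ\to\P^1\setminus Z$ is a conic bundle with reduced fibres. We have $s=z^2-f$, where $z$ is the tautological section, and $f,\sigma$ come from $Y'$.
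\end{itemize}
\end{notation}

\begin{theorem}\label{variation}
For very general $\psi$, every low genus curve $C\subset S_\psi$ which is not in a marked fibre satisfies
\[
K_{S_\psi}\cdot C\leq\max\{A\cdot C,\ \Phi\cdot C\}.
\]
\end{theorem}

\begin{proof}
Suppose not. Let $\mathcal S\subset W\times V$ be the family of the $S_\psi$, restricted to a dense open subset of $V$ over which it is smooth and projective. The relative Hilbert scheme has countably many components. So there are an irreducible variety $U$ \'etale over $V$, a smooth projective family $\mathcal C\to U$ of curves of genus $g\leq 1$, and a morphism $\mathcal C\to\mathcal S$ over $V$ which on each fibre is the normalization of a curve violating the statement.

Let $\nu\colon C\to S=S_\psi$ be a general member, and let $N$ be the quotient of $\nu^*T_S/T_C$ by its torsion. Then
\[
\deg N\leq 2g-2-K_S\cdot C\leq -K_S\cdot C .
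\]
Since $U\to V$ is \'etale, we have $\nu^*T_S/T_C=\nu^*T_{\mathcal S}/T_{\mathcal C}|_C$. Let $\mathcal M$ be the kernel of $V\otimes\O_P\to\O_P(mA+n\Phi)$. A vector $(0,\psi')\in T_wW\oplus V$ is tangent to $\mathcal S$ at $(w,\psi)$ whenever $\psi'(\rho(w))=0$. This gives a homomorphism $\mathcal M|_C\to N$.

We claim that $\mathcal M$ is a quotient of a sum of copies of $\O(-A)$ and $\O(-\Phi)$. Let $\psi'\in V$ vanish at $x\in P$. On the fibre through $x$ we can write it as $\sum\ell_i\psi_i$, where the $\ell_i$ are linear forms vanishing at $x$. The $\ell_i$ and $\psi_i$ lift to sections of $A$ and $(m-1)A+n\Phi$, and then $\psi'-\sum\ell_i\psi_i$ is divisible by the equation of the fibre. So $\mathcal M$ is a quotient of a sum of copies of the evaluation kernels of $A$ and $\Phi$. The Koszul complexes of these two globally generated line bundles prove the claim.

If $\mathcal M|_C\to N$ were nonzero, we would get $\deg N\geq-\max\{A\cdot C,\Phi\cdot C\}$, contrary to the choice of $C$. So it is zero. At a general point of $\mathcal C$, the tangent space has dimension $\dim V+1$ and contains the fibre of $\mathcal M$. This fibre has dimension $\dim V-1$, and it is the kernel of $T_{\mathcal S}\to T_W$. Therefore $\mathcal C\to W$ has rank two, and our curves sweep out a fixed irreducible, possibly singular, surface $\Sigma\subset W^\circ$. The curve $C$ is birational to a component of $\Sigma\cap S_\psi$.

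Assume that $\rho(\Sigma)$ is a surface. The linear system spanned by $s$ and $\sigma V$ defines a generically finite morphism on $\Sigma$. By Bertini's theorem its general member is irreducible, and so has geometric genus $g$. Since $m,n\geq 4$, the space $V$ contains a product $G(h_0,h_1,h_2)\psi_1$, where $G$ is a general quartic form, the $h_i$ are general sections of $A+\Phi$, and $\psi_1$ is a general section of $(m-4)A+(n-4)\Phi$. The corresponding member of the system has a component which dominates a smooth plane quartic. On a smooth projective model of $\Sigma$, a component of a limit of curves of geometric genus $g$ has geometric genus at most $g$. Hence $g\geq 3$, a contradiction.

Otherwise we are in case (D), and $\Sigma$ is the preimage of an irreducible curve in $Y'^\circ$. Let $\Gamma$ be the normalization of its closure. The moving part of the system spanned by $f$ and $\sigma V$ on $\Gamma$ has degree at least $(mA+n\Phi)\cdot\Gamma\geq 6$. So $f+\sigma\psi$ has at least six simple zeros on $\Gamma$. Thus $C$ is a double cover of $\Gamma$ with at least six branch points, and $g\geq 2$. This is again a contradiction.
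\end{proof}

\begin{lemma}\label{pi1}
For general $\psi$ the surface $S_\psi$ is connected. It is simply connected if all its marked fibres, with at most one exception, have a component of multiplicity one.
\end{lemma}

\begin{proof}
In both cases, $s$ and $\sigma V$ define a morphism with finite fibres from $W^\circ$ to a projective space, and $S_\psi^\circ$ is the preimage of a general hyperplane. For such a morphism from a smooth threefold, the Lefschetz theorem \cite[Part II, 1.2]{GM88} says that $S_\psi^\circ\subset W^\circ$ induces bijections on $\pi_0$ and $\pi_1$. Now $W^\circ$ is a $\P^2$-bundle, or a line bundle over a conic bundle with reduced fibres. Hence
\[
\pi_1(S_\psi^\circ)\simeq\pi_1(W^\circ)\simeq\pi_1(\P^1\setminus Z).
\]
This group surjects onto $\pi_1(S_\psi)$. A component of multiplicity one in a marked fibre kills the loop around the corresponding point of $Z$, and all but one of these loops suffice to generate the group.
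\end{proof}

\section{Pencils of genus three}\label{s3}

The surfaces in this section are fibred in plane quartics, except for $j$ smooth hyperelliptic fibres. Each of those raises $K^2-3\chi$ by one.

\begin{theorem}\label{genus3}
For all integers $\chi,j$ with $0\leq j\leq(\chi-18)/3$, there is a simply connected surface without low genus curves with invariants $\chi$ and $K^2=3\chi-10+j$.
\end{theorem}

\begin{proof}
Choose $e\in\{0,1,2\}$ with $e\equiv\chi+2\pmod 3$, and put
\[
n=\frac{\chi+2-4e}{3}-j\geq 4 .
\]
Write $n=2k+i$ with $i\in\{0,1\}$. Let $\V=\O(1)^{e}\oplus\O^{3-e}$, so that $A^3=e$ and $K_P=-3A+(e-2)\Phi$. Take general binary forms $p,q$ on $\P^1$ of degrees $j,i$, and a general section $Q$ of $2A+(k+j)\Phi$. Let $Z$ be the set of zeros of $p$. In the total space of $\O_P(2A+k\Phi)$, with tautological section $y$, define
\[
W=\{py=Q\},\qquad S=S_\psi=\{py=Q,\ qy^2=\psi\},\qquad \psi\in H^0(P,4A+n\Phi).
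\]
The threefold $W$ is smooth, because $Q$ cuts a smooth conic on each marked fibre of $P$. The surface $S$ is finite over $P$, since $p$ and $q$ have no common zero. It is smooth for general $\psi$ by Bertini's theorem. So we are in case (T), with $s=qy^2$ and $\sigma=1$. We take $\psi$ very general.

A marked fibre of $S$ is a double cover of a smooth conic with eight branch points, so it is a smooth curve of genus three. By Lemma \ref{pi1}, $S$ is simply connected. The other fibres are the plane quartics $qQ^2=p^2\psi$. The quartic forms which define neither a smooth curve nor an irreducible curve with just one node lie in a closed set of codimension two. Since $V$ surjects onto the quartic forms on each fibre, no such quartic occurs. Thus all fibres are irreducible and reduced, of geometric genus at least two.

By adjunction,
\[
K_S=A+c\Phi,\qquad c=e+j+n-2\geq 2 .
\]
A curve $C$ which is not a fibre has $K_S\cdot C>\max\{A\cdot C,\Phi\cdot C\}$. By Theorem \ref{variation}, $S$ has no low genus curves.

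On each fibre, $A$ is the dualizing sheaf, and the three linear forms are a basis of its sections. So the direct image of $\O_S(A)$ is $\V$, and $p_g=3(c+1)+e$. Hence $\chi(\O_S)=3(j+n)+4e-2=\chi$. Finally, $S$ maps birationally onto the divisor $qQ^2=p^2\psi$, of class $4A+(n+2j)\Phi$. Therefore
\[
K_S^2=4e+8c+n+2j=12e+9n+10j-16=3\chi-10+j. \qedhere
\]
\end{proof}

\section{Double covers of conic bundles}\label{s4}

\subsection{Local picture}\label{s41}

Let $Y\to\P^1$ be a conic bundle, let $F=\{t=0\}$ be a smooth fibre, and let $u$ be an affine coordinate along the fibres near $F$. Consider a double cover of $Y$ with branch curve $B\in|2L|$. Assume that $B$ has one of the following equations modulo $t^{12}$, where the degree in $u$ is $B\cdot F$, and the polynomial $R$ has simple nonzero roots:
\[
\begin{array}{c|l|c|c}
\text{type}&\text{equation}&\deg R&\text{loss in }(\chi,K^2)\\ \hline
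\mathrm{I}&(u^6-t^6)R(u)&\geq 6&(3,8)\\
\mathrm{II}&(u^5-t^{10})R(u)&\geq 5&(4,9)\\
\mathrm{III}&(u^{10}-t^5)R(u)&\geq 6&(4,9)\\
\mathrm{IV}&t(u^8-t^4)&&(4,8)
\end{array}
\]
We explain the last column using the canonical resolution \cite[III.7, V.22]{BHPV04}. Blowing up a point of multiplicity $2k$ or $2k+1$ of the branch curve subtracts $k$ times the exceptional curve from $L$. It lowers $\chi$ by $k(k-1)/2$ and $K^2$ by $2(k-1)^2$. We denote the resulting surface and line bundle by $Y'$ and $L'$.

In type I, one blow-up makes the branch curve smooth, and $L'=L-3E$. The curve over $E$ has genus two.

In the other types, the singular point consists of five smooth branches which are pairwise simply tangent. Two blow-ups are needed, with $k=2$ and $k=3$. If $E_1,E_2$ are the total transforms of the exceptional curves, then $L'=L-2E_1-3E_2$, and the loss is $(4,10)$. The curve $E_1-E_2$ is a $(-2)$-curve in the branch locus, so a $(-1)$-curve lies over it. The curve $E_2$ meets the branch locus transversally in six points, so a curve of genus two lies over it. In type IV the strict transform of $F$ is a second $(-2)$-curve in the branch locus, disjoint from the first. Contracting the $(-1)$-curves gives the losses in the table.

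In types I, II and III, the strict transform of $F$ meets the branch locus transversally in at least six points; in type II one of them lies on $E_1-E_2$. The curve over it has genus at least two and multiplicity one. We record what we need.

\begin{lemma}\label{local}
\begin{itemize}
\item[(1)] The only low genus curves over $F$ are the $(-1)$-curves above.
\item[(2)] Except in type \textup{IV}, the fibre over $F$ has a component of multiplicity one.
\item[(3)] The exceptional divisors $2(L-L')$ and $(K_Y+L)-(K_{Y'}+L')$ are bounded above by the total transforms of $10F$ and $3F$ respectively.
\end{itemize}
\end{lemma}

\begin{proof}
Only (3) remains. The two divisors are $6E$ and $2E$ in type I, and $4E_1+6E_2$ and $E_1+2E_2$ otherwise. The total transform of $F$ is at least $E$, respectively at least $E_1$, and $E_1\geq E_2$.
\end{proof}

\subsection{Global picture}

Let $P=\P(\O\oplus\O(e))$ with $e\in\{0,1\}$, and mark $r\geq 0$ fibres. Near each of them fix a parameter $t$ on $\P^1$ and a trivialization of $\V$, with affine fibre coordinate $x$. Fix integers
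\[
\alpha\geq 4,\qquad \beta\geq 6r+4 .
\]
We use two conic bundles $Y$, of degree $d$ over $P$.
\begin{itemize}
\item[$d=1$:] Here $Y=P$. To each marked fibre we assign type I (allowed if $\alpha\geq 6$), type II (allowed if $\alpha\geq 5$), or type IV (allowed if $\alpha=4$ and $r=1$).
\item[$d=2$:] Here $e=0$, and we fix an integer $\gamma\geq 6r+4$. Take a general section of $2A+2\gamma\Phi$ among those congruent to $x$ modulo $t^{12}$ along each marked fibre. Its zero curve is smooth and ample, so it contains no fibre. Let $Y$ be the double cover branched along it, which is a conic bundle with reduced fibres. To each marked fibre we assign type I or type III.
\end{itemize}
Let $L=\alpha A+\beta\Phi$ on $Y$. Then
\begin{equation}\label{adjoint}
K_Y+L=\begin{cases}(\alpha-2)A+(\beta+e-2)\Phi,&d=1,\\ (\alpha-1)A+(\beta+\gamma-2)\Phi,&d=2.\end{cases}
\end{equation}
Put $\chi_0=2+\frac12L\cdot(K_Y+L)$ and $K_0^2=2(K_Y+L)^2$. Explicitly,
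\begin{align}
d=1:&\quad \chi_0=(\alpha-1)\big(\beta+\tfrac12\alpha e\big)-\alpha+2,& K_0^2&=2(\alpha-2)(2\beta+\alpha e-4),\label{inv1}\\
d=2:&\quad \chi_0=(2\alpha-1)\beta+\alpha\gamma-2\alpha+2,& K_0^2&=8(\alpha-1)(\beta+\gamma-2).\label{inv2}
\end{align}

\begin{theorem}\label{covers}
For any such data there is a simply connected surface without low genus curves whose invariants $(\chi,K^2)$ are $(\chi_0,K_0^2)$ minus the sum of the losses of the assigned types.
\end{theorem}

\begin{proof}
Put $m=2\alpha$ and $n=2\beta-12r$, so $m,n\geq 8$. Since $H^1(P,mA+n\Phi)=0$, we can prescribe a section $f_0$ of $2\alpha A+2\beta\Phi$ on $P$ arbitrarily modulo $t^{12}$ along the marked fibres. For $d=1$ we prescribe the equations of the table, with $u=x$. For $d=2$ we prescribe
\[
(x^3-t^6)R_0(x)\qquad\text{or}\qquad (x^5-t^5)R_0(x),
\]
where $R_0$ has degree $2\alpha-3$ or $2\alpha-5$ and simple nonzero roots. On $Y$ we have $x\equiv u^2$ modulo $t^{12}$, so these have types I and III.

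Let $\sigma_0$ be the twelfth power of the equation of the union of the marked fibres. For $\psi\in V$, the curve $f_0+\sigma_0\psi=0$ on $Y$ has the assigned types. For general $\psi$ it is smooth away from the marked fibres, by Bertini's theorem. The blow-up $Y'$ of Subsection \ref{s41} does not depend on $\psi$. By Lemma \ref{local}(3), we can divide both $f_0$ and $\sigma_0$ by the equation of $2(L-L')$, obtaining regular sections $f$ and $\sigma$ on $Y'$. The canonical resolution of the double cover is then
\[
S_\psi=\{z^2-f=\sigma\psi\}
\]
in the total space of $L'$. This is case (D) of Notation \ref{setup}. We take $\psi$ very general. By Lemmas \ref{pi1} and \ref{local}(2), $S_\psi$ is simply connected.

Let $C\subset S_\psi$ be a curve which is not in a marked fibre. Then $(A+\Phi)\cdot C>0$. By \eqref{adjoint} and Lemma \ref{local}(3),
\[
K_{S_\psi}\cdot C\geq 2A\cdot C+(\beta-2-3r)\,\Phi\cdot C\geq 2(A+\Phi)\cdot C>\max\{A\cdot C,\Phi\cdot C\}.
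\]
By Theorem \ref{variation}, $C$ has geometric genus at least two. So by Lemma \ref{local}(1), the only low genus curves are the disjoint $(-1)$-curves in the marked fibres. Contracting them gives the surface we want.
\end{proof}

\begin{corollary}\label{lines}
Every pair in \textup{(b)} or \textup{(c)} of Theorem \ref{main} with $\chi\geq 300$ is realized by a simply connected surface without low genus curves.
\end{corollary}

\begin{proof}
Take $d=1$ and $\beta\geq 10$ in Theorem \ref{covers}, with the following data:
\[
\begin{array}{c|c|c|c|c}
\alpha&e&\text{marked fibres}&\chi&K^2\\ \hline
4&0&\text{none}&3\beta-2&8\beta-16\\
4&0&\text{one of type IV}&3\beta-6&8\beta-24\\
5&0,1&\text{none}&4\beta+10e-3&3\chi-15\\
5&0,1&\text{one of type II}&4\beta+10e-7&3\chi-12
\end{array}
\]
The equations in (b) force $\chi\equiv 1$ and $\chi\equiv 0 \pmod 3$ respectively, so the first two rows give all their solutions with $\chi\geq 300$. Each of the last two rows gives all odd $\chi\geq 300$.
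\end{proof}

\section{Geography and hyperbolicity}\label{s5}

\begin{proof}[Proof of Theorem \ref{noether}]
The inequality is clear if $K^2\geq 3\chi-10$. Otherwise it is part of Lemma \ref{pencil}. Corollary \ref{lines} gives the cases of equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{below} shows that the conditions are necessary, and Corollary \ref{lines} realizes (b) and (c). For large $\chi$, Theorem \ref{genus3} realizes all pairs with $3\chi-10\leq K^2\leq 3.3\chi$. It remains to treat $3.3\chi\leq K^2\leq 8\chi-C\chi^{2/3}$.

We use Theorem \ref{covers} with $e=0$. Let $r_1,r_2\geq 0$ and $n_1,n_2$ be integers such that
\begin{equation}\label{cond}
n_1,\ n_2\geq 6(r_1+r_2)+4 .
\end{equation}
For $d=1$ and $\alpha\in\{6,7\}$, take $\beta=n_1+6n_2$, with $r_1$ fibres of type I and $n_2+r_2$ of type II. For $d=2$ and $\alpha\geq 4$, take $\beta=n_1$ and $\gamma=n_2$, with $r_1$ fibres of type I and $r_2$ of type III. These data are allowed by \eqref{cond}. By \eqref{inv1} and \eqref{inv2}, the invariants are
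\begin{equation}\label{lattice}
(\chi,K^2)=v_0+n_1v_1+n_2v_2-r_1(3,8)-r_2(4,9),
\end{equation}
where
\[
\begin{array}{c|c|c|c}
(d,\alpha)&v_0&v_1&v_2\\ \hline
(1,6)&(-4,-32)&(5,16)&(26,87)\\
(1,7)&(-5,-40)&(6,20)&(32,111)\\
(2,\alpha)&(2-2\alpha)(1,8)&(2\alpha-1,8\alpha-8)&(\alpha,8\alpha-8)
\end{array}
\]

The vectors $(3,8)$ and $(4,9)$ are a basis of the lattice
\[
\Lambda_5=\{(x,y)\in\Z^2: x\equiv y \pmod 5\}.
\]
In no row is $\Lambda=\Z v_1+\Z v_2$ contained in $\Lambda_5$. In the first two rows $v_1\notin\Lambda_5$. In the last, $v_1-v_2\in\Lambda_5$ forces $\alpha\equiv 1\pmod 5$, and then $v_2\notin\Lambda_5$. As $\Lambda_5$ has prime index, $\Lambda+\Lambda_5=\Z^2$. So \eqref{lattice} has an integer solution for every $(\chi,K^2)$. We may change the vector $r_1(3,8)+r_2(4,9)$ by any element of $5\Lambda$, and $v_1,v_2$ have length $O(\alpha)$. Hence there is a solution with
\[
0\leq r_1,r_2\leq C_1\alpha ,
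\]
where $C_1$ is an absolute constant. We must choose $(d,\alpha)$ so that this solution satisfies \eqref{cond}.

For $(d,\alpha)=(1,6)$, $(1,7)$ and $(2,4)$, the open cone spanned by $v_1,v_2$ consists of the pairs whose slope $K^2/\chi$ lies in
\[
\Big(\frac{16}{5},\frac{87}{26}\Big),\qquad \Big(\frac{10}{3},\frac{111}{32}\Big),\qquad \Big(\frac{24}{7},6\Big)
\]
respectively. These intervals contain $[3.3,\,3.34]$, $[3.34,\,3.45]$ and $[3.45,\,5]$. On each of these compact intervals, $r_1,r_2$ are bounded while $n_1,n_2$ tend uniformly to infinity with $\chi$. This settles $3.3\chi\leq K^2\leq 5\chi$ for large $\chi$.

Finally let $5\chi\leq K^2\leq 8\chi-C\chi^{2/3}$. Take $d=2$ and $\alpha=\lfloor\chi^{1/3}\rfloor$. From \eqref{lattice} we get, with absolute implied constants,
\[
n_1+n_2=\frac{K^2}{8(\alpha-1)}+O(1),\qquad \alpha n_1+n_2=\chi-\frac{K^2}{8}+O(\alpha).
\]
Therefore, for large $\chi$,
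\[
(\alpha-1)n_1\geq\Big(\frac C8-2\Big)\chi^{2/3},\qquad (\alpha-1)n_2\geq\frac{K^2}{4}-\chi-O(\alpha)\geq\frac{\chi}{5}.
\]
If $C$ is large enough and $\chi\geq C$, then both $n_1$ and $n_2$ exceed $12C_1\alpha+4$, and \eqref{cond} holds.
\end{proof}

We now pass to entire curves. The following is \cite[Theorem 1.1]{GHX26}.

\begin{theorem}[Guo--Hou--Xie]\label{ghx}
A smooth complex projective surface of general type contains only finitely many low genus curves, and the image of every nonconstant holomorphic map from $\C$ lies in one of them.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{hyp}]
A hyperbolic surface has no low genus curves, so the restrictions in Theorems \ref{main} and \ref{noether} apply to it. The surfaces constructed above are of general type and have no low genus curves. By Theorem \ref{ghx}, they are hyperbolic.
\end{proof}

\begin{corollary}
The limits in $[0,2]$ of the slopes $c_1^2/c_2$, along sequences of simply connected hyperbolic surfaces with $c_2\to\infty$, form the set
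\[
\{2/7\}\cup[1/3,\,2].
\]
\end{corollary}

\begin{proof}
By Theorem \ref{hyp}, the limits of $K^2/\chi$ in $[0,8]$ form the set $\{8/3\}\cup[3,8]$. If $K^2/\chi=\lambda$, then $c_1^2/c_2=\lambda/(12-\lambda)$.
\end{proof}

Two ranges are not covered by Theorem \ref{main}. One is the finite set of pairs with $\chi<C$. The other is $8\chi-C\chi^{2/3}<K^2\leq 9\chi$, which contains the surfaces of nonnegative signature; our constructions do not reach these.

\begin{thebibliography}{BHPV04}

\bibitem[ANY26]{ANY26} A. Aravena, J. Negrete, W. Yeong, \emph{Pseudo-hyperbolicity of Horikawa surfaces}, arXiv:2608.08276.

\bibitem[BHPV04]{BHPV04} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Be79]{Be79} A. Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. 55 (1979).

\bibitem[B77]{B77} F. Bogomolov, \emph{Families of curves on a surface of general type}, Dokl. Akad. Nauk SSSR 236 (1977).

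\bibitem[Br78]{Br78} R. Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. 235 (1978).

\bibitem[CP06]{CP06} F. Catanese, R. Pignatelli, \emph{Fibrations of low genus, I}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem[C86]{C86} H. Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem[CR23]{CR23} I. Coskun, E. Riedl, \emph{Algebraic hyperbolicity of very general surfaces}, Israel J. Math. 253 (2023).

\bibitem[E88]{E88} L. Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. 94 (1988).

\bibitem[GM88]{GM88} M. Goresky, R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[GHX26]{GHX26} B. Guo, L. Hou, S.-Y. Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584.

\bibitem[HI21]{HI21} C. Haase, N. Ilten, \emph{Algebraic hyperbolicity for surfaces in toric threefolds}, J. Algebraic Geom. 30 (2021).

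\bibitem[H81]{H81} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, V}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981).

\bibitem[L18]{L18} Y. Liu, \emph{Construction of hyperbolic Horikawa surfaces}, Ann. Inst. Fourier 68 (2018).

\bibitem[M98]{M98} M. McQuillan, \emph{Diophantine approximations and foliations}, Publ. Math. IH\'ES 87 (1998).

\bibitem[MM86]{MM86} Y. Miyaoka, S. Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. 124 (1986).

\bibitem[P81]{P81} U. Persson, \emph{Chern invariants of surfaces of general type}, Compositio Math. 43 (1981).

\bibitem[R90]{R90} M. Reid, \emph{Problems on pencils of small genus}, manuscript, 1990.

\bibitem[RR13]{RR13} X. Roulleau, E. Rousseau, \emph{On the hyperbolicity of surfaces of general type with small $c_1^2$}, J. London Math. Soc. 87 (2013).

\bibitem[X87a]{X87a} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987).

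\bibitem[X87b]{X87b} G. Xiao, \emph{Hyperelliptic surfaces of general type with $K^2<4\chi$}, Manuscripta Math. 57 (1987).

\end{thebibliography}

\end{document}
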